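\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Pone}{\mathbb{P}^{1}}
\newcommand{\Sone}{\mathbb{S}^{1}}
\newcommand{\dimFr}{\dim_{\mathrm{Fr}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

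\title[Convolutions and projections without renewal theory]
{Absolutely Continuous Convolutions and Projections without Renewal Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Algom, Rodriguez Hertz and Wang found a criterion for a prescribed projection
of a planar measure to be absolutely continuous. They applied it to convolutions
of nonlinear self-conformal measures, and to all projections of planar
self-conformal and self-affine measures. We give short proofs of the criterion
and of the three applications. The criterion follows by counting exceptional
directions at a single scale. For the applications, a union bound takes the place
of the effective renewal theorems, and the one oscillatory estimate that remains
is proved directly, by means of a norm adapted to cylinders. The only result
quoted from dynamics is Le Page's contraction theorem, in the self-affine case.
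\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For a Borel probability measure $\mu\in\cP(\R^d)$ put
$\dim\mu=\inf\{\dim_HA:\mu(A)>0\}$, and for $e\in\Sone$ put
$\pi_e(x)=\langle x,e\rangle$. By Marstrand's theorem
\cite[Chapter~9]{Mattila}, a planar measure with $\dim\mu>1$ satisfies
\[
 (\pi_e)_\#\mu\ll\Leb^1\quad\text{for almost every }e\in\Sone.
\]
This says nothing about any particular $e$. Algom, Rodriguez Hertz and Wang
\cite{ARW} recently proved absolute continuity in prescribed directions for
three classes of dynamically defined measures, by way of one technical theorem.

In this paper we give simpler proofs of all four results. We state them in the
order, and with the numbering, of \cite{ARW}, and then compare the arguments.

\subsection{Absolute continuity of convolutions}
A \emph{$C^2$ IFS} on a compact interval $I$ is a finite family
$\Phi=\{f_i:i\in\cA\}$ of $C^2$ maps, defined near $I$, with $f_i(I)\subset I$ and
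\begin{equation}\label{eq:contraction}
 0<\rho_-\leq|f_i'|\leq\rho_+<1\quad\text{on }I.
\end{equation}
A probability vector $(p_i)$ with positive entries determines a
\emph{self-conformal measure} through
\begin{equation}\label{eq:stationary}
 \mu=\sum_{i\in\cA}p_i(f_i)_\#\mu .
\end{equation}
Its support is the attractor $K=\bigcup_if_i(K)$. The IFS is
\emph{$C^2$-conjugate to linear} if, for some $C^2$ diffeomorphism $g$, all the
functions $(g\circ f_i\circ g^{-1})''$ vanish on $g(K)$. A measure $\nu$ is
\emph{Ahlfors--David (AD) regular} if there is $\alpha>0$ with
$\nu(B(x,r))\asymp r^\alpha$ for $x\in\supp\nu$ and $0<r\leq\diam\supp\nu$.

\begin{thm}\label{thm:conv}
Let $\mu\in\cP(\R)$ be self-conformal for a $C^2$ IFS that is not
$C^2$-conjugate to linear. Let $\nu\in\cP(\R)$ be AD regular, or self-conformal
for any $C^2$ IFS. If $\dim\mu+\dim\nu>1$, then $\mu*\nu\ll\Leb^1$.
\end{thm}

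No separation is assumed. The dimension theory of such sums was developed by
Peres--Shmerkin \cite{PeresShmerkin} and Hochman--Shmerkin \cite{HS}, among
others. Examples of Nazarov, Peres and Shmerkin \cite{NPS} show that the
conclusion can fail for two self-similar measures, even without arithmetic
resonance.

\subsection{Projections of self-conformal measures}
Let $\mathbb D\subset\C=\R^2$ be the closed unit disc. A \emph{$C^\omega(\C)$ IFS}
is a finite family of injective holomorphic maps, defined near $\mathbb D$, that
send $\mathbb D$ into itself and satisfy \eqref{eq:contraction} on $\mathbb D$.
Its self-conformal measures are again given by \eqref{eq:stationary}.

\begin{thm}\label{thm:planar}
Let $\mu$ be self-conformal for a $C^\omega(\C)$ IFS that is not
$C^\omega$-conjugate to a self-similar one. If $\dim\mu>1$, then
$(\pi_e)_\#\mu\ll\Leb^1$ for all $e\in\Sone$.
\end{thm}

The statement in \cite{ARW} also asks that $K$ lie on no analytic curve, which is
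automatic when $\dim\mu>1$. Rapaport \cite{Rapaport} showed that the conclusion
can fail for self-similar measures with dense rotations. Positive results for
self-similar measures are due to Jin and Sahlsten, in dimension at least three
\cite{JS1} and, under Diophantine conditions, in the plane \cite{JS2}.

\subsection{Projections of self-affine measures}
Now let $f_i(x)=A_ix+b_i$, where $A_i\in\mathrm{GL}(2,\R)$ and $\|A_i\|<1$. The
measure in \eqref{eq:stationary} is then called \emph{self-affine}. The IFS is
\emph{strongly irreducible} if the semigroup generated by the $A_i^T$ preserves
no finite union of lines through the origin. It is \emph{proximal} if some
element of this semigroup has a simple dominant eigenvalue. When both hold, there
is a unique $\nu_F\in\cP(\Pone)$ with $\nu_F=\sum_ip_i(A_i^T)_\#\nu_F$, the
\emph{Furstenberg measure}. We identify $\Pone$ with $\R/\pi\Z$, and write
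$\dimFr\nu_F$ for the supremum of those $\kappa$ for which
$\nu_F(B(\theta,r))\lesssim r^\kappa$ uniformly in $\theta$ and $r$.

\begin{thm}\label{thm:affine}
Let $\mu$ be self-affine for a strongly irreducible and proximal planar IFS.
Suppose that some $0<s<2$ satisfies
\[
 I_s(\mu):=\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)<\infty,
 \qquad s+\dimFr\nu_F>2.
\]
Then $(\pi_e)_\#\mu\ll\Leb^1$ for all $e\in\Sone$.
\end{thm}

For the dimension of these projections, see B\'ar\'any, K\"aenm\"aki and
Kolossv\'ary \cite{BKK}.

\subsection{The main technical theorem}
Take an even smooth $\varphi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes
outside $[-2,2]$, and let $\psi(t)=\varphi(t)-\varphi(2t)$. For
$\lambda\in\cP(\R)$, with $\widehat\lambda(t)=\int e^{-2\pi itx}\,d\lambda(x)$,
define $\Delta_R\lambda$ by
$\widehat{\Delta_R\lambda}(t)=\psi(t/R)\widehat\lambda(t)$. As distributions,
$\lambda=\check\varphi*\lambda+\sum_{j\geq1}\Delta_{2^j}\lambda$. If
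\begin{equation}\label{eq:goal}
 \|\Delta_R\lambda\|_{L^1}\lesssim R^{-\gamma}
 \quad\text{for some }\gamma>0\text{ and all large }R,
\end{equation}
this series converges in $L^1$, and so $\lambda\ll\Leb^1$. For
$\eta\in\cP(\R^2)$ and $\theta=[e]\in\Pone$ set
\[
 Q_R(\eta,\theta)=\|\Delta_R((\pi_e)_\#\eta)\|_{L^1}.
\]
Let $\mathcal D_m$ be the partition of $\R^d$ into dyadic cubes of side $2^{-m}$.
Dimension enters through the \emph{$q$-mass bound}
\begin{equation}\label{eq:qmass}
 S_{m,q}(\eta):=\sum_{D\in\mathcal D_m}\eta(D)^q\leq B\,2^{-m(q-1)S}
 \qquad(m\geq1).
\end{equation}

\begin{thm}\label{thm:main}
Let $\nu\in\cP(\R^2)$ have compact support and let $E\subset\Pone$. Fix a
non-degenerate compact interval $J$, numbers $1<q\leq2$, $0<\kappa\leq1$ and
$S,B,C,\epsilon,c,\delta>0$, and $N_0,M,r\in\N$, with
\[
 S+\kappa>2,\qquad r\delta<\epsilon .
\]
Suppose that for all $\theta_0\in E$ and all large $R$ there are
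$k\asymp\log R$, $U\asymp e^{\delta k}$, a probability space $(\Xi,m)$, an
integer $1\leq N\leq N_0$, and measurable families
\[
 \eta_{\xi,j}\in\cP(B(0,M)),\qquad
 P_{\xi,j},\Lambda_{\xi,j}\in\cP(\Pone\times J)
 \qquad(\xi\in\Xi,\ 1\leq j\leq N)
\]
with the properties below. The threshold for $R$ and the implied constants are
required to be uniform.
\begin{enumerate}
\item[(A)] For almost every $\xi$ and every $j$, the measure $\eta_{\xi,j}$
satisfies \eqref{eq:qmass}.
\item[(B)] One has
\[
 Q_R(\nu,\theta_0)\leq C\int_\Xi\sum_{j=1}^N\int
 Q_{Ue^z}(\eta_{\xi,j},\theta)\,dP_{\xi,j}(\theta,z)\,dm(\xi)+Ce^{-ck}.
\]
\item[(C)] For almost every $\xi$, every $j$, and every nonnegative
$G\in C^r(\Pone\times J)$,
\[
 \int G\,dP_{\xi,j}\leq C\int G\,d\Lambda_{\xi,j}+Ce^{-\epsilon k}\|G\|_{C^r},
\]
and $\Lambda_{\xi,j}(B(\theta,\rho)\times J)\leq C\rho^\kappa$ for all
$\theta\in\Pone$ and $0<\rho\leq1$.
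\end{enumerate}
Then there are $C_*,\gamma>0$ with $Q_R(\nu,\theta_0)\leq C_*R^{-\gamma}$ for all
$\theta_0\in E$ and $R\geq2$. Hence $(\pi_e)_\#\nu\ll\Leb^1$ whenever $[e]\in E$.
\end{thm}

This contains \cite[Theorem~1.4]{ARW}, which assumes $(2r-1)\delta<\epsilon$. In
Theorems~\ref{thm:conv}--\ref{thm:affine} we also obtain \eqref{eq:goal},
uniformly in the direction, so the Besov regularity noted in \cite{ARW} is
retained. There are three simplifications.

First, the proof of Theorem~\ref{thm:main} in \cite{ARW} uses an $L^2$ estimate
against a fractal measure in frequency space, Riesz--Thorin interpolation, and a
mollification of $Q_R$. We discard the heavy dyadic squares and apply
Plancherel's theorem. This shows that, at frequency $U$, the observable is small
outside $O(U^{\kappa-\beta})$ arcs of length about $1/U$, for some $\beta>0$
(Proposition~\ref{prop:arcs}). Condition (C) is then applied to a sum of bump
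functions.

Second, the applications in \cite{ARW} rest on three renewal theorems with
exponential error terms \cite{ARW23,ARW24,LS}. The first two also require
conditioning on tails and a comparison between two stopping rules. With
Proposition~\ref{prop:arcs} in hand, one only needs an upper bound for the
probability that a stopped random direction falls in the exceptional arcs. The
stopping time takes $O(\log R)$ values, and the gain is a power of $R$. So it is
enough to bound this probability at each fixed time and add. We therefore deduce
the applications directly from Proposition~\ref{prop:arcs}.

Third, in the conformal cases the fixed-time bound needs only the high-frequency
decay of a characteristic function (Proposition~\ref{prop:decay}). Such decay is
known from the spectral gap theorems of \cite{ARW23,BS,ARW24}, whose proofs deal
with overlaps by disintegrating $\mu$ into random doubling measures. We prove it
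directly, in about a page. The norm we use is a sum over words, so overlaps play
no part.

\begin{remark}[Sources of the ideas]
The observable $Q_R$, its affine covariance and the linearization at two scales
come from \cite{ARW}; the $L^1$ covariance was found independently in \cite{JS1}.
Proposition~\ref{prop:arcs} is a single-scale form of Falconer's exceptional set
estimate \cite{Falconer82}. Discarding heavy squares is a standard device, and
inequality \eqref{eq:gallagher} is the one behind Gallagher's proof of the large
sieve \cite{Gallagher}. Jin and Sahlsten \cite{JS2} use the same bound on angular
variation for self-similar measures of finite energy, and they too sum fixed-time
estimates. Lemma~\ref{lem:pieces} is the argument of Peres--Solomyak
\cite{PeresSolomyak} and Shmerkin--Solomyak \cite{SS}, which is also used in
\cite{ARW}. The construction of the two words in Lemma~\ref{lem:uni} follows
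\cite{ARW21,ARW23,ARW24}. The mechanism of Proposition~\ref{prop:decay} is
Dolgopyat's \cite{Dolgopyat}, and running it on cylinders instead of balls is an
idea of Stoyanov \cite{Stoyanov}. No result of these papers is assumed below.
\end{remark}

\subsection{Organization}
Sections~\ref{sec:prelim} and~\ref{sec:main} contain the whole proof of
Theorem~\ref{thm:main}. Sections~\ref{sec:qmass} and~\ref{sec:angular} give the
two facts we need about self-conformal measures. The three applications are
proved in Sections~\ref{sec:conv}--\ref{sec:affine}.

\section{Preliminaries}\label{sec:prelim}

It is convenient to merge frequency and direction into one vector. For a finite
signed measure $\eta$ on $\R^2$ and $\zeta\in\R^2$, put
\[
 Q(\eta,\zeta)=\int_\R\Big|\int\check\psi(t-\langle x,\zeta\rangle)\,d\eta(x)\Big|\,dt .
\]
Rescaling $t$ gives $Q_R(\eta,[e])=Q(\eta,Re)$.

\begin{lemma}\label{lem:Q}
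The following hold.
\begin{enumerate}
\item[(i)] $Q(\cdot,\zeta)$ is a seminorm, and
$Q(\eta,\zeta)\leq\|\check\psi\|_{L^1}\|\eta\|_{\mathrm{TV}}$.
\item[(ii)] If $f(x)=Ax+b$, then $Q(f_\#\eta,\zeta)=Q(\eta,A^T\zeta)$.
\item[(iii)] If $\eta,\eta'$ are the laws of random vectors $x,x'$ with
$|x-x'|\leq a$, then $|Q(\eta,\zeta)-Q(\eta',\zeta)|\lesssim a|\zeta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the triangle inequality. For (ii), translate $t$ by
$\langle b,\zeta\rangle$. Part (iii) follows from
$\|\check\psi(\cdot-y)-\check\psi(\cdot-y')\|_{L^1}
\leq\|(\check\psi)'\|_{L^1}|y-y'|$.
\end{proof}

\section{Proof of the main technical theorem}\label{sec:main}

\subsection{Counting exceptional arcs}
For $U\geq2$, divide $\Pone$ into $\lceil U\rceil$ arcs of equal length, and call
them \emph{$U$-arcs}.

\begin{proposition}\label{prop:arcs}
Fix $M,B,S>0$, $L\geq1$, $q>1$ and $0<\kappa\leq1$ with $S+\kappa>2$. There is
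$\beta>0$ with the following property. If $U\geq2$ and $\eta\in\cP(B(0,M))$
satisfies \eqref{eq:qmass}, then there is a union $Z$ of $O(U^{\kappa-\beta})$
$U$-arcs such that
\begin{equation}\label{eq:arcs}
 Q(\eta,\zeta)\lesssim U^{-\beta}+\mathbf 1_Z([\zeta])
 \qquad\text{whenever }U/L\leq|\zeta|\leq LU .
\end{equation}
The implied constants do not depend on $\eta$ or $U$.
\end{proposition}

\begin{proof}
Choose $2-\kappa<s<\min\{S,2\}$, and then $0<\beta<1$ so small that
\[
 \beta\leq(q-1)(S-s),\qquad(1+\beta)(2-s)\leq\kappa-3\beta .
\]

\step{Step 1: reduction to a bounded density.}
Take $m\geq1$ with $h:=2^{-m}\asymp U^{-1-\beta}$. By \eqref{eq:qmass}, the
squares $D\in\mathcal D_m$ with $\eta(D)>h^s$ have total mass at most
\[
 h^{-s(q-1)}S_{m,q}(\eta)\leq Bh^{(q-1)(S-s)}\lesssim U^{-\beta}.
\]
Spread the mass of each square of $\mathcal D_m$ uniformly over it, and then
delete these heavy squares. What remains has a density $0\leq g\leq h^{s-2}$,
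supported in $B(0,M+1)$, with $\int g\leq1$. By Lemma~\ref{lem:Q}(iii) and (i),
for $|\zeta|\leq LU$,
\begin{equation}\label{eq:g}
 Q(\eta,\zeta)\leq Q(g,\zeta)+O(U^{-\beta}),
 \qquad\text{while}\qquad
 \|g\|_{L^2}^2\leq h^{s-2}\lesssim U^{\kappa-3\beta}.
\end{equation}

\step{Step 2: Plancherel on the line.}
Write $e_\theta=(\cos\theta,\sin\theta)$ and $\zeta=Ve_\theta$, where
$U/L\leq V\leq LU$. Then $Q(g,\zeta)$ is the $L^1$ norm of
$V\check\psi(V\cdot)*(\pi_{e_\theta})_\#g$, a function with Fourier transform
$\psi(t/V)\widehat g(te_\theta)$. The complement of $[-M-2,M+2]$ contributes at
most $\int_{|y|\geq V}|\check\psi|\lesssim U^{-1}$ to this norm. On the interval
itself we use Cauchy--Schwarz and Plancherel. Since $|\widehat g|$ is even, we get
\begin{equation}\label{eq:F}
 Q(g,\zeta)\lesssim F(\theta)^{1/2}+U^{-1},\qquad
 F(\theta):=\int_{U/(2L)}^{2LU}|\widehat g(te_\theta)|^2\,dt .
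\end{equation}

\step{Step 3: Plancherel in the plane.}
On each $U$-arc $\Theta$, the fundamental theorem of calculus gives
\begin{equation}\label{eq:gallagher}
 \sup_\Theta F\leq\frac1{|\Theta|}\int_\Theta F+\int_\Theta|F'| .
\end{equation}
In the integral defining $F$ we have $t\asymp U\asymp|\Theta|^{-1}$. Summing over
$\Theta$ and using polar coordinates,
\[
 \sum_\Theta\sup_\Theta F
 \lesssim\int_0^\pi\!\!\int_0^\infty
 \big(|\widehat g|^2+|\nabla\widehat g|^2\big)(te_\theta)\,t\,dt\,d\theta
 \lesssim\int(1+|x|^2)g(x)^2\,dx\lesssim U^{\kappa-3\beta}.
\]
So only $O(U^{\kappa-\beta})$ arcs have $\sup_\Theta F>U^{-2\beta}$. Let $Z$ be
their union. Then \eqref{eq:arcs} follows from \eqref{eq:g} and \eqref{eq:F} if
$[\zeta]\notin Z$, and from Lemma~\ref{lem:Q}(i) if $[\zeta]\in Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $R$ be large, and fix $\xi,j$ for which (A) and (C) hold. Apply
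Proposition~\ref{prop:arcs} to $\eta_{\xi,j}$ with $L=\max_{z\in J}e^{|z|}$. For
each arc of $Z$ take a rescaled copy of a fixed nonnegative bump function, equal
to $1$ on the arc and supported in its triple. The supports have bounded overlap,
so the sum $G=G(\theta)$ of these bumps satisfies $G\geq\mathbf 1_Z$ and
$\|G\|_{C^r}\lesssim U^r$. By (C),
\[
 P_{\xi,j}(Z\times J)\lesssim U^{\kappa-\beta}U^{-\kappa}+e^{-\epsilon k}U^r .
\]
Inserting \eqref{eq:arcs} into (B) therefore gives
\[
 Q_R(\nu,\theta_0)\lesssim
 e^{-\beta\delta k}+e^{-(\epsilon-r\delta)k}+e^{-ck}.
\]
As $k\asymp\log R$, this is $O(R^{-\gamma})$ for some $\gamma>0$, uniformly in
$\theta_0\in E$. Bounded $R$ are covered by Lemma~\ref{lem:Q}(i), and absolute
continuity follows from \eqref{eq:goal}. \qed

\section{Uniform $q$-mass of cylinders}\label{sec:qmass}

\subsection{Distortion and cut-sets}
We treat self-conformal measures on the line ($d=1$) and in the plane ($d=2$)
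together. If $d=1$, let $X=I$. If $d=2$, let $X$ be a closed disc about $0$,
slightly larger than $\mathbb D$, on which the $f_i$ are still injective and
satisfy \eqref{eq:contraction} with adjusted constants. In both cases $X$ is
convex and $f_i(X)\subset X$. Fix $x_0\in K$. For a word $w=w_1\cdots w_n$ write
\[
 f_w=f_{w_1}\circ\cdots\circ f_{w_n},\quad p_w=p_{w_1}\cdots p_{w_n},\quad
 \rho_w=\sup_X|f_w'|,\quad N_w=f_w''/f_w' .
\]
The chain rule gives
\begin{equation}\label{eq:N}
 N_{uv}=(N_u\circ f_v)f_v'+N_v .
\end{equation}
Summing a geometric series, $|N_w|\leq C_0$ on $X$ for some $C_0\geq1$ and all
$w$. Moreover,
\begin{equation}\label{eq:distortion}
 |f_w'|\asymp\rho_w,\qquad|f_w''|\lesssim\rho_w,\qquad
 |f_w(x)-f_w(y)|\asymp\rho_w|x-y|\qquad\text{on }X.
\end{equation}
The first two estimates follow from $|N_w|\leq C_0$. For the third, the
difference quotient of $f_i$ is Lipschitz and nowhere zero on $X\times X$, so its
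modulus is $|f_i'(x)|e^{O(|x-y|)}$. Multiply these along the word; the errors in
the exponent decay geometrically.

A \emph{cut-set} is a finite set $\cV$ of words that contains exactly one prefix
of each infinite sequence. Iterating \eqref{eq:stationary} gives
$\mu=\sum_{w\in\cV}p_w(f_w)_\#\mu$. For $0<t\leq1/2$, let $\cW(t)$ be the cut-set
of shortest prefixes $w$ with $\rho_w\leq t$. By \eqref{eq:contraction} and
\eqref{eq:distortion},
\begin{equation}\label{eq:cut}
 \rho_w\asymp t\quad\text{and}\quad|w|\asymp\log(1/t)\qquad(w\in\cW(t)).
\end{equation}

\subsection{The normalized pieces}

\begin{lemma}\label{lem:pieces}
Let $\mu$ be self-conformal or AD regular, and let $0<S<\dim\mu$. For every $q>1$
close enough to $1$ there are $B,M$ such that, for all small $t>0$, the measure
$\mu$ is a finite convex combination
\[
 \mu=\sum_vp_v\,(x\mapsto x_v+tx)_\#\mu_v ,
\]
where $x_v\in\supp\mu$ and each $\mu_v\in\cP(B(0,M))$ satisfies \eqref{eq:qmass}.
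\end{lemma}

\begin{proof}
Suppose first that $\mu$ is AD regular, with exponent $\alpha=\dim\mu$. Take a
maximal $t$-separated set $\{x_v\}\subset\supp\mu$, and partition $\supp\mu$ by
assigning each point to a nearest $x_v$. The cell of $x_v$ lies in $B(x_v,t)$ and
has mass $p_v\gtrsim t^\alpha$. Let $\mu_v$ be the normalized and rescaled
restriction of $\mu$ to it. Then $\mu_v(D)\lesssim2^{-m\alpha}$ for
$D\in\mathcal D_m$, which implies \eqref{eq:qmass}. From now on $\mu$ is
self-conformal.

\step{Step 1: submultiplicativity.}
For a discrete random variable $Y$ put $\Sigma(Y)=\sum_y\Pr(Y=y)^q$. If each
value of $Y$ is compatible with at most $C$ values of $Y'$, then H\"older's
inequality gives
\begin{equation}\label{eq:compare}
 \Sigma(Y)\leq C^{q-1}\Sigma(Y,Y')\leq C^{q-1}\Sigma(Y').
\end{equation}
Write $D_m(x)$ for the cube of $\mathcal D_m$ containing $x$. Choose
$w\in\cW(2^{-n})$ with probability $p_w$, and independently $x$ with law $\mu$,
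so that $f_w(x)$ has law $\mu$. Let
\[
 Y=D_{n+m}(f_w(x)),\qquad Y'=D_n(f_w(x_0)).
\]
By \eqref{eq:distortion} and \eqref{eq:cut}, the following hold up to at most $C$
choices, with $C$ depending only on the IFS: $Y$ determines $Y'$; $Y'$ determines
$D_n(f_w(x))$; and, once $w$ is given, $Y$ determines $D_m(x)$. Since $Y'$ is a
function of $w$ and $\Sigma$ is convex in the law,
$\Sigma(Y,Y')\leq\Sigma(Y')\max_w\Sigma(Y\mid w)$. Three applications of
\eqref{eq:compare} now yield
\begin{equation}\label{eq:submult}
 S_{n+m,q}(\mu)\leq C^{3(q-1)}S_{n,q}(\mu)\,S_{m,q}(\mu).
\end{equation}

\step{Step 2: choice of $q$.}
Let $H_n=-\int\log_2\mu(D_n(x))\,d\mu(x)$. The lower local dimension of $\mu$ is
almost everywhere at least $\dim\mu$ \cite[Proposition~10.2]{FalconerBook}, so
$\liminf H_n/n\geq\dim\mu$ by Fatou's lemma. Fix $n$ with $H_n>nS+3\log_2C$. As
$q\downarrow1$ we have $(q-1)^{-1}\log_2S_{n,q}(\mu)\to-H_n$. Hence, for $q$ near
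$1$,
\[
 C^{3(q-1)}S_{n,q}(\mu)\leq2^{-n(q-1)S}.
\]
Iterating \eqref{eq:submult}, and using that $S_{m,q}$ is non-increasing in $m$,
we obtain \eqref{eq:qmass} for $\mu$.

Finally, for $v\in\cW(t)$ let $x_v=f_v(x_0)$, and let $\mu_v$ be the image of
$\mu$ under $(f_v-x_v)/t$. These maps are uniformly bounded and uniformly
bi-Lipschitz. So $S_{m,q}(\mu_v)\lesssim S_{m,q}(\mu)$ by \eqref{eq:compare}.
\end{proof}

\section{The angular law}\label{sec:angular}

In this section $\mu$ is as in Theorem~\ref{thm:conv} or
Theorem~\ref{thm:planar}. In either case $\dim_HK\geq\dim\mu>d-1$. Let
$\sigma_i=\log|f_i'|$ if $d=1$, and let $\sigma_i$ be a continuous branch of
$\arg f_i'$ on $X$ if $d=2$. Extend to words by
$\sigma_{uv}=\sigma_u\circ f_v+\sigma_v$. Then $\sigma_w$ is $\log|f_w'|$ or a
branch of $\arg f_w'$, and its gradient is $N_w$ or $i\overline{N_w}$,
respectively.

\subsection{Nonlinearity}

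\begin{lemma}\label{lem:uni}
There is $c_1>0$ such that, for every large $\ell$, there are $u,u'\in\cA^\ell$
for which $\phi=\sigma_u-\sigma_{u'}$ has the following property. For all real
$|b|\geq2$ and all $w\in\cW(1/|b|)$, there are $y,y'\in f_w(K)$ with
\[
 |e^{ib\phi(y)}-e^{ib\phi(y')}|\geq c_1 .
\]
\end{lemma}

\begin{proof}
Fix a letter $1\in\cA$. By \eqref{eq:N}, the functions $N_{1^n}$ converge
uniformly on $X$ to some $N$, and for each letter $j$ the functions $N_{1^nj}$
converge uniformly to $N^j:=(N\circ f_j)f_j'+N_j$.

\step{Step 1: two words with different distortion.}
Suppose that $N^j=N$ on $K$ for all $j$. Take $g$ with $g'=\exp\int N$, so that
$N=g''/g'$ and $N^j=(g\circ f_j)''/(g\circ f_j)'$.

If $d=1$, then $g$ is a $C^2$ diffeomorphism, and the chain rule shows that
$(g\circ f_j\circ g^{-1})''=0$ on $g(K)$. This is excluded by hypothesis.

If $d=2$, then $N^j=N$ throughout the interior of $X$, because $K$ is infinite.
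Hence $g\circ f_j=a_jg+b_j$ for some constants $a_j,b_j$. If $g(x)=g(y)$, it
follows that $g(f_{1^n}(x))=g(f_{1^n}(y))$ for all $n$. Since $g$ is injective
near the fixed point of $f_1$, and $f_1$ is injective, $x=y$. So $g$ is a
holomorphic conjugacy to a self-similar IFS, which is also excluded.

Thus some $N^j-N$ is nonzero at a point of $K$, and hence on a whole cylinder
$f_a(X)$. Put $u=1^nja$ and $u'=1^{n+1}a$. By \eqref{eq:N}, as $n\to\infty$,
\begin{equation}\label{eq:uni}
 N_u-N_{u'}\longrightarrow\big((N^j-N)\circ f_a\big)f_a'
\end{equation}
uniformly on $X$, and the limit has no zeros.

\step{Step 2: compactness.}
Consider the functions $F=b\,\big(\phi\circ f_w-\phi(f_w(x_0))\big)$, for all
large $n$ and all $b,w$ as in the statement. Up to a fixed isometry,
\[
 \nabla F=bf_w'\cdot(N_u-N_{u'})\circ f_w .
\]
By \eqref{eq:distortion}, \eqref{eq:cut} and \eqref{eq:uni}, these gradients are
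equicontinuous and $|\nabla F|\asymp1$. By the Arzel\`a--Ascoli theorem the
family has compact closure in $C^1(X)$, and no $F$ in the closure has a critical
point. For such $F$ the level sets of $e^{iF}$ have dimension at most $d-1$, so
none of them contains $K$. The continuous function $F\mapsto\diam e^{iF}(K)$ is
therefore positive on the closure. Let $c_1$ be its minimum.
\end{proof}

\subsection{Decay of the characteristic function}

\begin{proposition}\label{prop:decay}
There are $C,c>0$ such that, for all real $|b|\geq2$, $n\geq1$ and $x\in K$,
\[
 \Big|\sum_{w\in\cA^n}p_we^{ib\sigma_w(x)}\Big|\leq C|b|^Ce^{-cn}.
\]
\end{proposition}

\begin{proof}
All constants in this proof are independent of $b$. Put $\cW=\cW(1/|b|)$ and
$p_*=\min_jp_j$. For $h\in C^1(X,\C)$ let $Th=\sum_jp_je^{ib\sigma_j}\,h\circ f_j$.
Then
\[
 T^mh=\sum_{z\in\cA^m}p_zh_z,\qquad h_z:=e^{ib\sigma_z}\,h\circ f_z ,
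\]
and we must bound $T^n1(x)$.

\step{Step 1: the norms.}
For a word $w$ and a cut-set $\cV$, define
\[
 [h]_w=\sup_{f_w(X)}\max\Big\{|h|,\frac{|Dh|}{4C_0|b|}\Big\},\qquad
 \|h\|_{\cV}^2=\sum_{w\in\cV}p_w[h]_w^2 .
\]
Say that a cut-set $\cV'$ \emph{refines} $\cV$ if each of its words has a prefix
in $\cV$. In that case $\|h\|_{\cV'}\leq\|h\|_{\cV}$, since $[h]_{wv}\leq[h]_w$.
Suppose $\rho_+^m\leq1/4$. As $|\nabla\sigma_z|\leq C_0$, on $f_w(X)$ we have
\begin{equation}\label{eq:LY}
 |T^mh|\leq\sum_{z\in\cA^m}p_z[h]_{zw},\qquad
 |DT^mh|\leq2C_0|b|\sum_{z\in\cA^m}p_z[h]_{zw}.
\end{equation}
By Cauchy--Schwarz,
\begin{equation}\label{eq:trivial}
 [T^mh]_w^2\leq\sum_{z\in\cA^m}p_z[h]_{zw}^2 .
\end{equation}

\step{Step 2: a gain inside every cylinder.}
We claim that there are $\ell,k\in\N$ and $0<c_2<1/2$, with
$\rho_+^\ell\leq1/4$, such that for every $h$ and every $w\in\cW$ some
$v\in\cA^k$ satisfies
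\begin{equation}\label{eq:gain}
 [T^\ell h]_{wv}^2\leq(1-c_2)\sum_{z\in\cA^\ell}p_z[h]_{zw}^2 .
\end{equation}
Let $\ell$ be large, and set $\varepsilon=\rho_+^\ell$ and
$c_2=\varepsilon^2p_*^\ell/2$. If the sum on the right vanishes,
\eqref{eq:trivial} suffices. Otherwise normalize it to be $1$. With $H=T^\ell h$,
the variance identity reads
\begin{equation}\label{eq:variance}
 1-|H|^2=\sum_{z\in\cA^\ell}p_z\big([h]_{zw}^2-|h_z|^2\big)
 +\sum_{z\in\cA^\ell}p_z|h_z-H|^2 .
\end{equation}
On $f_w(X)$ every term on the right is nonnegative.

Take $u,u',\phi$ and $y,y'\in f_w(K)$ from Lemma~\ref{lem:uni}, and suppose that
$|H|^2\geq1-2c_2$ at both $y$ and $y'$. In this paragraph the implied constants
do not depend on $\ell$. By \eqref{eq:variance}, at both points and for every
$z\in\cA^\ell$,
\[
 |h_z-H|\leq\varepsilon,\qquad[h]_{zw}^2\leq|h_z|^2+\varepsilon^2 .
\]
Hence $|h_z|=1+O(\varepsilon)$, $[h]_{zw}=O(1)$, and
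\[
 e^{ib\phi}\,\frac{h\circ f_u}{h\circ f_{u'}}=\frac{h_u}{h_{u'}}
 =1+O(\varepsilon)\qquad\text{at }y\text{ and at }y'.
\]
The derivative of $h\circ f_{zw}$ on $X$ is at most
$4C_0|b|[h]_{zw}\rho_{zw}=O(\varepsilon)$. So
$h(f_z(y))/h(f_z(y'))=1+O(\varepsilon)$ for each $z$. It follows that
$|e^{ib\phi(y)}-e^{ib\phi(y')}|=O(\varepsilon)$. We fix $\ell$ so large that this
contradicts Lemma~\ref{lem:uni}.

Therefore $|H(f_w(x_1))|^2<1-2c_2$ for some $x_1\in K$. By \eqref{eq:LY}, the
function $H\circ f_w$ is bounded by $1$ and $2C_0$-Lipschitz on $X$. Fix $k$ with
$4C_0\rho_+^k\diam X\leq c_2$, and choose $v\in\cA^k$ with $x_1\in f_v(X)$. On
$f_{wv}(X)$ we then have $|H|^2\leq1-c_2$, and also $|DH|/(4C_0|b|)\leq1/2$ by
\eqref{eq:LY}. This proves \eqref{eq:gain}.

\step{Step 3: iteration.}
Concatenations of cut-sets are cut-sets. If $z\in\cA^m$ and $w\in\cW$, then
$\rho_{zw}\leq\rho_+^m/|b|$. So $zw=w'a$ for some $w'\in\cW$ and some word $a$,
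and $\rho_-^{|a|}\lesssim\rho_+^m$ by \eqref{eq:distortion} and \eqref{eq:cut}.
Thus $\cA^m\cW$ refines $\cW$ for every $m$, and we can fix $m\geq\ell$ so large
that it refines $\cW\cA^k$. With $\vartheta=1-c_2p_*^k<1$,
\[
 \|T^{m+\ell}h\|_{\cW}^2\leq\|T^\ell h\|_{\cA^m\cW}^2
 \leq\|T^\ell h\|_{\cW\cA^k}^2
 \leq\vartheta\|h\|_{\cA^\ell\cW}^2\leq\vartheta\|h\|_{\cW}^2 .
\]
The first inequality is \eqref{eq:trivial}. For the third, given $w\in\cW$, use
\eqref{eq:gain} for one $v\in\cA^k$, and use
$[T^\ell h]_{wv}\leq[T^\ell h]_w$ and \eqref{eq:trivial} for the others.

For every $j\geq0$ we have $|T^j1|\leq1$ and $|DT^j1|\leq C_0|b|$, so
$\|T^j1\|_{\cW}\leq1$. Iterating gives $\|T^n1\|_{\cW}\lesssim e^{-cn}$. Finally,
$x\in K$ lies in $f_w(X)$ for some $w\in\cW$, and then
$|T^n1(x)|\leq p_w^{-1/2}\|T^n1\|_{\cW}$. By \eqref{eq:cut},
$p_w^{-1/2}\leq|b|^C$.
\end{proof}

\subsection{Choice of parameters}
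For $\delta>0$ and large $R$, put
\begin{equation}\label{eq:scales}
 U=R^\delta,\quad t=U^{-2},\quad\tau=U^3/R,
 \qquad\text{so that}\qquad R\tau t=U,\quad R\tau t^2=U^{-1}.
\end{equation}

\begin{cor}\label{cor:angular}
There is $0<\delta<1/4$ such that, for all large $R$, all $x\in K$ and all
intervals $J$ of length $\pi/U$,
\[
 \sum\big\{p_u:u\in\cW(\tau),\ \sigma_u(x)\in J+\pi\Z\big\}\lesssim U^{-1}\log R .
\]
\end{cor}

\begin{proof}
Let $m=\lfloor U\rfloor$. The Fej\'er kernel $\sum_{|j|<m}(1-|j|/m)e^{2ijy}$ is
nonnegative and $\pi$-periodic, and it is $\gtrsim U$ for $|y|\leq\pi/(2U)$.
Centre it at the midpoint of $J$ and apply Proposition~\ref{prop:decay} to the
terms $j\neq0$. For each $n$ this gives
\[
 \sum\big\{p_u:u\in\cA^n,\ \sigma_u(x)\in J+\pi\Z\big\}
 \lesssim U^{-1}\big(1+U^{C+1}e^{-cn}\big).
\]
Since $R^{-1}\leq\tau\leq R^{-1/4}$, the words of $\cW(\tau)$ have lengths
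$n\asymp\log R$, with constants independent of $\delta$. If $\delta$ is small,
then $U^{C+1}e^{-cn}\leq1$ for all these $n$. Now sum over $n$.
\end{proof}

We use this $\delta$ in the next two sections. Decompose $\mu$ first along
$\cW(\tau)$, and then by Lemma~\ref{lem:pieces} at scale $t$:
\begin{equation}\label{eq:decomp}
 \mu=\sum_{u\in\cW(\tau)}\sum_vp_up_v\,\big(x\mapsto f_u(x_v+tx)\big)_\#\mu_v .
\end{equation}
For $x\in\supp\mu_v$, both $x_v$ and $x_v+tx$ lie in $K$. So Taylor's formula and
\eqref{eq:distortion} give
\begin{equation}\label{eq:taylor}
 f_u(x_v+tx)=f_u(x_v)+tf_u'(x_v)\,x+O(\tau t^2).
\end{equation}

\section{Absolute continuity of convolutions}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Choose $0<S_\mu<\dim\mu$ and $0<S_\nu<\dim\nu$ with $S:=S_\mu+S_\nu>1$, and a $q$
for which Lemma~\ref{lem:pieces} applies to both measures. Use \eqref{eq:decomp}
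for $\mu$, and decompose $\nu$ at scale $\tau t$:
\[
 \nu=\sum_ja_j\,(y\mapsto y_j+\tau ty)_\#\nu_j .
\]
Since $S_{m,q}$ is multiplicative on products, the measures $\mu_v\times\nu_j$
satisfy \eqref{eq:qmass} uniformly, with exponent $S$. By Lemma~\ref{lem:Q},
\eqref{eq:scales} and \eqref{eq:taylor},
\[
 \|\Delta_R(\mu*\nu)\|_{L^1}=Q\big(\mu\times\nu,(R,R)\big)
 \leq\sum_{v,j}p_va_j\sum_{u\in\cW(\tau)}p_u\,
 Q(\mu_v\times\nu_j,\zeta_{u,v})+O(U^{-1}),
\]
where $\zeta_{u,v}=U\big(f_u'(x_v)/\tau,\,1\big)$.

Fix $v$ and $j$. Both coordinates of $\zeta_{u,v}$ have modulus $\asymp U$. On
such vectors $\log|\zeta_1/\zeta_2|$ is a Lipschitz function of the direction,
and at $\zeta_{u,v}$ it equals $\sigma_u(x_v)-\log\tau$. So requiring
$[\zeta_{u,v}]$ to lie in a given $U$-arc confines $\sigma_u(x_v)$ to an interval
of length $O(1/U)$. By Corollary~\ref{cor:angular}, these $u$ have total weight
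$O(U^{-1}\log R)$.

Apply Proposition~\ref{prop:arcs} to $\mu_v\times\nu_j$ with $\kappa=1$. The set
$Z$ consists of $O(U^{1-\beta})$ arcs and does not depend on $u$. Hence the inner
sum is $O(U^{-\beta}\log R)$. As $U=R^\delta$, we obtain \eqref{eq:goal} for
$\mu*\nu$.
\end{proof}

\section{Projections of self-conformal measures}\label{sec:planar}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Use Lemma~\ref{lem:pieces} with some $1<S<\dim\mu$, and view $e$ as a unit
complex number. The transpose of multiplication by $a\in\C$ is multiplication by
$\bar a$. So Lemma~\ref{lem:Q} and \eqref{eq:scales}--\eqref{eq:taylor} give
\[
 Q_R(\mu,[e])\leq\sum_vp_v\sum_{u\in\cW(\tau)}p_u\,
 Q\big(\mu_v,\,Rt\,\overline{f_u'(x_v)}\,e\big)+O(U^{-1}).
\]
The vector on the right has length $\asymp U$ and direction
$\arg e-\sigma_u(x_v)$ modulo $\pi$. For fixed $v$,
Corollary~\ref{cor:angular} shows that each $U$-arc receives weight
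$O(U^{-1}\log R)$. By Proposition~\ref{prop:arcs}, applied to $\mu_v$ with
$\kappa=1$, the inner sum is $O(U^{-\beta}\log R)$. This proves \eqref{eq:goal}
for $(\pi_e)_\#\mu$, uniformly in $e$.
\end{proof}

\section{Projections of self-affine measures}\label{sec:affine}

Write $A_w=A_{w_1}\cdots A_{w_n}$, so that $A_w^T=A_{w_n}^T\cdots A_{w_1}^T$. We
use the following form of Le Page's theorem \cite{LePage}; see
\cite[Part~A, Chapter~V, Proposition~2.3]{BL}. If the $A_i^T$ generate a strongly
irreducible and proximal semigroup, then there are $a,c,C>0$ such that
\begin{equation}\label{eq:lepage}
 \sum_{w\in\cA^n}p_w\,d_{\Pone}(A_w^T\theta,A_w^T\theta')^a\leq Ce^{-cn}
 \qquad(\theta,\theta'\in\Pone,\ n\geq1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Restricting the energy integral to pairs in a common dyadic square gives
$S_{m,2}(\mu)\lesssim2^{-ms}I_s(\mu)$. So $\mu$ satisfies \eqref{eq:qmass} with
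$q=2$ and $S=s$. Choose $\kappa$ with $2-s<\kappa<\dimFr\nu_F\leq1$.

Let $U=R^\delta$ with $0<\delta<1/2$, and let $\cV$ be the cut-set of shortest
prefixes $w$ with $|A_w^Te|\leq U/R$. Appending a letter multiplies $|A_w^Te|$ by
a factor in a fixed compact subset of $(0,1)$. Hence $R|A_w^Te|\asymp U$ and
$|w|\asymp\log R$ for $w\in\cV$, with constants independent of $e$ and $\delta$.
By Lemma~\ref{lem:Q} and Proposition~\ref{prop:arcs},
\[
 Q_R(\mu,[e])\leq\sum_{w\in\cV}p_w\,Q(\mu,RA_w^Te)
 \lesssim U^{-\beta}+\sum\big\{p_w:w\in\cV,\ [A_w^Te]\in Z\big\},
\]
where $Z$ is a union of $O(U^{\kappa-\beta})$ $U$-arcs. Its
$U^{-1}$-neighbourhood $Z^+$ satisfies $\nu_F(Z^+)\lesssim U^{-\beta}$.

Fix $n$. Choose $w\in\cA^n$ with probability $p_w$, and independently $\theta$
with law $\nu_F$. Then $A_w^T\theta$ has law $\nu_F$. If $[A_w^Te]\in Z$, then
either $A_w^T\theta\in Z^+$, or these two directions are at least $U^{-1}$ apart.
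By \eqref{eq:lepage} and Markov's inequality,
\[
 \sum\big\{p_w:w\in\cA^n,\ [A_w^Te]\in Z\big\}\lesssim U^{-\beta}+U^ae^{-cn}.
\]
If $\delta$ is small, the right side is $O(U^{-\beta})$ for every length $n$ that
occurs in $\cV$. Summing over these lengths gives
$Q_R(\mu,[e])\lesssim R^{-\beta\delta}\log R$, uniformly in $e$, and
\eqref{eq:goal} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARW} A.~Algom, F.~Rodriguez Hertz and Z.~Wang,
\emph{Absolutely continuous convolutions and projections of fractal measures},
arXiv:2609.36035.

\bibitem{ARW21} A.~Algom, F.~Rodriguez Hertz and Z.~Wang,
\emph{Logarithmic Fourier decay for self conformal measures}, arXiv:2109.13017.

\bibitem{ARW23} A.~Algom, F.~Rodriguez Hertz and Z.~Wang,
\emph{Polynomial Fourier decay and a cocycle version of Dolgopyat's method for
self conformal measures}, arXiv:2306.01275.

\bibitem{ARW24} A.~Algom, F.~Rodriguez Hertz and Z.~Wang,
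\emph{Spectral gaps and Fourier decay for self-conformal measures on the plane},
arXiv:2407.11688.

\bibitem{BS} S.~Baker and T.~Sahlsten,
\emph{Spectral gaps and Fourier dimension for self-conformal sets with overlaps},
arXiv:2306.01389.

\bibitem{BKK} B.~B\'ar\'any, A.~K\"aenm\"aki and I.~Kolossv\'ary,
\emph{Projections of self-affine sets onto lines}, arXiv:2607.14740.

\bibitem{BL} P.~Bougerol and J.~Lacroix,
\emph{Products of Random Matrices with Applications to Schr\"odinger Operators},
Birkh\"auser, 1985.

\bibitem{Dolgopyat} D.~Dolgopyat,
\emph{On decay of correlations in Anosov flows},
Ann. of Math. \textbf{147} (1998), 357--390.

\bibitem{Falconer82} K.~J. Falconer,
\emph{Hausdorff dimension and the exceptional set of projections},
Mathematika \textbf{29} (1982), 109--115.

\bibitem{FalconerBook} K.~J. Falconer,
\emph{Techniques in Fractal Geometry}, Wiley, 1997.

\bibitem{Gallagher} P.~X. Gallagher,
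\emph{The large sieve}, Mathematika \textbf{14} (1967), 14--20.

\bibitem{HS} M.~Hochman and P.~Shmerkin,
\emph{Local entropy averages and projections of fractal measures},
Ann. of Math. \textbf{175} (2012), 1001--1059.

\bibitem{JS1} X.~Jin and T.~Sahlsten,
\emph{Absolute continuity of projections and dimension conservation for
self-similar sets and measures}, arXiv:2609.29301.

\bibitem{JS2} X.~Jin and T.~Sahlsten,
\emph{Diophantine conditions for absolute continuity of projections for
self-similar measures}, arXiv:2611.12607.

\bibitem{LePage} \'E.~Le Page,
\emph{Th\'eor\`emes limites pour les produits de matrices al\'eatoires},
Lecture Notes in Math. \textbf{928}, Springer, 1982, 258--303.

\bibitem{LS} J.~Li and T.~Sahlsten,
\emph{Fourier transform of self-affine measures},
Adv. Math. \textbf{374} (2020), 107349.

\bibitem{Mattila} P.~Mattila,
\emph{Geometry of Sets and Measures in Euclidean Spaces},
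Cambridge University Press, 1995.

\bibitem{NPS} F.~Nazarov, Y.~Peres and P.~Shmerkin,
\emph{Convolutions of Cantor measures without resonance},
Israel J. Math. \textbf{187} (2012), 93--116.

\bibitem{PeresShmerkin} Y.~Peres and P.~Shmerkin,
\emph{Resonance between Cantor sets},
Ergodic Theory Dynam. Systems \textbf{29} (2009), 201--221.

\bibitem{PeresSolomyak} Y.~Peres and B.~Solomyak,
\emph{Existence of $L^q$ dimensions and entropy dimension for self-conformal
measures}, Indiana Univ. Math. J. \textbf{49} (2000), 1603--1621.

\bibitem{Rapaport} A.~Rapaport,
\emph{A self-similar measure with dense rotations, singular projections and
discrete slices}, Adv. Math. \textbf{321} (2017), 529--546.

\bibitem{SS} P.~Shmerkin and B.~Solomyak,
\emph{Absolute continuity of self-similar measures, their projections and
convolutions}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5125--5151.

\bibitem{Stoyanov} L.~Stoyanov,
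\emph{Spectra of Ruelle transfer operators for Axiom A flows},
Nonlinearity \textbf{24} (2011), 1089--1120.

\end{thebibliography}
\end{document}
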